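\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sharp bounds for the clique number of random Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the uniform random Cayley graph on any group of order $N$ has clique number at most $(2+o(1))\log_2N\log_2\log_2N$ with high probability and that the constant $2$ is optimal. This sharpens the $O(\log N\log\log N)$ bound of Conlon, Fox, Pham and Yepremyan. Our bound extends to edge density $1-q$ and remains asymptotically sharp for $q$ as small as $(\log N)^{-2+o(1)}$, whereas even its order of magnitude was previously known only for $q\ge(\log\log N)^{-1+o(1)}$. We also show that, for every $q$, a random Cayley graph of density $q$ has independence number $O(q^{-3/2}\log^2N)$. This lowers the exponent of $1/q$ for general groups from $2$ to $3/2$, an exponent which Alon and Pham had obtained, with a larger logarithmic factor, for abelian groups. Both bounds come from covering results for edge-colored complete graphs. Finally, we show that at fixed density a clique number of order $\log N\log\log N$ can only occur in groups with many small subgroups.
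\end{abstract}

\section{Introduction}

Let $G$ be a group of order $N$ and let $S\subseteq G\setminus\{1\}$ be closed under inversion. The \emph{Cayley graph} generated by $S$ has vertex set $G$, with $x$ adjacent to $y$ when $xy^{-1}\in S$. Placing each class $\{s,s^{-1}\}$ in $S$ independently with probability $p$ gives the \emph{random Cayley graph} $G_p$. We study its \emph{clique number} $\omega(G_p)$. Throughout, $\log$ denotes the logarithm to base $2$ and
\[
q=1-p,\qquad m=\log_{1/p}N.
\]
The complement of $G_p$ is distributed as $G_q$, so each result about $\omega(G_p)$ is also a result about the independence number of $G_q$.

The binomial random graph of fixed density $p$ has clique number $(2+o(1))m$ with high probability. For $p=1/2$, Green and Morris~\cite{GM}, refining work of Green~\cite{G}, found the same behavior over cyclic groups of prime order. Green also showed that over $\F_2^k$ the clique number is larger by a factor of order $\log\log N$, and Mrazovi\'c~\cite{Mr} determined the best constants for that group. Conlon, Fox, Pham and Yepremyan~\cite{CFPY} then proved that $\omega(G_p)=O(\log N\log\log N)$ with high probability for every group $G$ and every fixed $p$.

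We strengthen their theorem in three ways. We find the best possible constant, we improve the dependence on $q$ by a polynomial factor and we bound the coefficient of $\log N\log\log N$ in terms of the number of small subgroups of $G$.

\subsection{The sharp constant and the dependence on the density}

Alon~\cite{A07,A13} proved that, with high probability, $\omega(G_p)=O(\min(q^{-2}\log^2N,\sqrt{N\log N/q}))$, and he conjectured that the clique number is at most $q^{-1}$ times a power of $\log N$. The bound of Conlon, Fox, Pham and Yepremyan~\cite[Section 2]{CFPY}, with the dependence on $q$ made explicit, is
\begin{equation}\label{eq:old}
O\big(q^{-1}\log N\log\log N+q^{-2}\log(2/q)\log N\big).
\end{equation}
Its second term dominates as soon as $q\le1/\log\log N$. For abelian groups, Alon and Pham~\cite{AP} used Fourier analysis to obtain $O(q^{-3/2}\log^{19/4}N)$, without trying to optimize the logarithmic factor (see~\cite{CL} for an extension to hypergraphs). To our knowledge, no exponent below $2$ was known for general groups. Our main result is the following.

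\begin{thm}\label{thm:main}
For every $\delta>0$, there is a constant $C$ such that, for every group $G$ of order $N\ge2$ and every $0<p<1$, with probability at least $1-1/N$,
\[
\omega(G_p)\le(2+\delta)\,m\log m+Cq^{-3/2}\log^4(2/q).
\]
\end{thm}

The second term does not involve $N$. In particular, if $\eta>0$ is fixed and
\[
1/\log N\le p\le1-(\log N)^{-2+\eta},
\]
then $\omega(G_p)\le(2+o(1))m\log m$ with high probability. By Theorem~\ref{thm:lower} below, the groups $\F_3^j\times\F_2^{j^2}$ attain this bound throughout the range. When $q$ is polynomially small in $N$, the next result has a better logarithmic factor.

\begin{thm}\label{thm:sparse}
There is an absolute constant $C$ such that, for every group $G$ of order $N$ and every $0<p<1$, we have $\omega(G_p)\le Cq^{-3/2}\log^2N$ with high probability.
\end{thm}

We stress that Alon's conjecture remains open. For abelian groups and polynomially small $q$, we gain only logarithmic factors over~\cite{AP}, and for $q$ below about $N^{-1/2}$, Alon's bound $O(\sqrt{N\log N/q})$ is the stronger one.

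\subsubsection*{Entangled graphs and covers}

We work in the combinatorial setting introduced in~\cite{CFPY}. An edge-coloring $c$ of $K_N$ is \emph{$\Delta$-bounded} if no vertex meets more than $\Delta$ edges of any one color. The \emph{random entangled graph} $G_c(p)$ is formed by keeping each color class independently with probability $p$. The coloring $c(xy)=\{xy^{-1},yx^{-1}\}$ of the pairs in a group is $2$-bounded and produces $G_p$, so Theorems~\ref{thm:main} and~\ref{thm:sparse} follow from the case $\Delta=2$ of the next two results. The case $\Delta=1$ includes random Cayley sum graphs on abelian groups.

\begin{thm}\label{thm:ent}
For every positive integer $\Delta$ and every $\delta>0$, there is a constant $C$ such that, for every $\Delta$-bounded edge-coloring $c$ of $K_N$ with $N\ge2$ and every $0<p<1$, with probability at least $1-1/N$,
\[
\omega(G_c(p))\le(\Delta+\delta)\,m\log m+Cq^{-3/2}\log^4(2/q).
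\]
\end{thm}

\begin{thm}\label{thm:tail}
For every positive integer $\Delta$ and every $0<\eps<1$, there is a constant $C$ such that, for every $\Delta$-bounded edge-coloring $c$ of $K_N$ with $N\ge2$, every $0<p<1$ and every integer $n\ge Cq^{-3/2}\log^2N$,
\[
\Pr[\omega(G_c(p))\ge n]\le p^{(1-\eps)n/\Delta}.
\]
\end{thm}

The bound (\ref{eq:old}) rests on a count of the sets of $n$ vertices that span at most $Kn$ colors. That count necessarily contains a factor of roughly $K^n$, which is too costly when $q$ is small. Like Alon and Pham, we instead take a union bound over a \emph{cover}, that is, a small family of color sets such that every set of $n$ vertices spans one of them. Write $c(A)$ for the set of colors on the edges inside $A$. The deterministic result behind Theorem~\ref{thm:ent} is as follows.

\begin{thm}\label{thm:cover}
For every positive integer $\Delta$ and every $0<\eps<1$, there is a constant $C$ such that the following holds for all $0<q<1$ and all integers $n\ge Cq^{-3/2}\log^4(2/q)$. For every $\Delta$-bounded edge-coloring $c$ of $K_N$, there are families $\cF_r$, indexed by the integers $r$ with $(1-\eps)n/\Delta\le r\le n^2$, such that
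\begin{itemize}
\item each member of $\cF_r$ is a set of at least $(1-\eps)r$ colors;
\item $|\cF_r|\le N^{(1+\eps)\Delta(r/n)\log n}\,e^{\eps qr}$;
\item for every set $A$ of $n$ vertices, $c(A)$ contains a member of some $\cF_r$.
\end{itemize}
\end{thm}

The proof has two parts. The first constructs a cover for the subsets of a given small vertex set. It follows the strategy of~\cite{AP}, which uses analytic approximation for colors that appear very often and random sampling for the others. The approximation in~\cite{AP} is built from characters. We replace it by one built from matrix multiplicative weights, which needs no group at all. The second part places almost all of $A$ in one of a few containers of order $\exp(O(\log^2n))$, using a weighted form of the greedy procedure of~\cite{CFPY}. The plan of first finding a container and then specifying a small witness inside it was used for cyclic groups by Campos, Dahia and Marciano~\cite{CDM}, whose containers are generalized arithmetic progressions.

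\subsection{The role of small subgroups}

The large cliques that Green found over $\F_2^k$ are subgroups. Our next result shows that, in any group, cliques of that order require many small subgroups. Let $s(G)$ be the number of subgroups of $G$ of order at most $\log N(\log\log N)^2$.

\begin{thm}\label{thm:subgroups}
Fix $0<p<1$. For every group $G$ of order $N$, with high probability,
\[
\omega(G_p)\le2\log_{1/p}s(G)+o(\log N\log\log N).
\]
\end{thm}

If every prime factor of $N$ is at least $\ell$, then a subgroup of order at most $x$ is generated by at most $\log_\ell x$ elements. Hence,
\begin{equation}\label{eq:s}
s(G)\le N^{(1+o(1))\log_\ell\log N},
\end{equation}
and we obtain the following corollary.

\begin{cor}\label{cor:prime}
Fix $0<p<1$ and a prime $\ell$. If $G$ is a group whose order has no prime factor less than $\ell$, then $\omega(G_p)\le(2+o(1))m\log_\ell m$ with high probability.
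\end{cor}

Our last result shows that the constants in Theorem~\ref{thm:main} and Corollary~\ref{cor:prime} cannot be improved.

\begin{thm}\label{thm:lower}
Fix primes $\ell<\ell'$ and let $G=\F_{\ell'}^j\times\F_\ell^{j^2}$ have order $N$. If $1/\log N\le p\le1-1/\log^3N$, then $\omega(G_p)\ge(2-o(1))m\log_\ell m$ with high probability as $j\to\infty$.
\end{thm}

\paragraph{Organization of the paper.} Section~\ref{sec:cover} constructs covers inside a given vertex set, which is already enough for Theorems~\ref{thm:sparse} and~\ref{thm:tail}. Section~\ref{sec:containers} constructs the containers and proves Theorems~\ref{thm:main}, \ref{thm:ent} and~\ref{thm:cover}. The only outside result used in these two sections is the Golden--Thompson inequality. Theorems~\ref{thm:subgroups} and~\ref{thm:lower} are proved in Section~\ref{sec:subgroups}, and we end with some open problems.

\section{Covering the colors of a subset}\label{sec:cover}

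In this section and the next, $c$ is a $\Delta$-bounded edge-coloring of $K_N$ and $0<\eps\le1/100$. All constants depend only on $\Delta$ and $\eps$. We write $e_\gamma(U)$ for the number of edges of color $\gamma$ inside a vertex set $U$ and
\[
c_t(U)=\{\gamma:e_\gamma(U)\ge t\}
\]
for the set of \emph{$t$-popular} colors in $U$.

\subsection{Two ways to describe the popular colors}

Our first lemma extends~\cite[Theorem 5]{AP}, in the range where that result uses Fourier analysis, to arbitrary $\Delta$-bounded colorings. Its proof is the matrix multiplicative weights argument~\cite{TRW,AK}, in the form used in~\cite{LRS,ACHKN} to approximate a quantum state with respect to a family of measurements. We recall the Golden--Thompson inequality (see~\cite[Section IX.3]{Bh}), which says that $\tr e^{X+Y}\le\tr(e^Xe^Y)$ for real symmetric matrices $X$ and $Y$.

\begin{lem}\label{lem:matrix}
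Let $L\ge1$, $n\ge1$ and $t>0$ and let $B$ be a vertex set with $|B|\le e^L$. There is a family $\cF$ of sets of colors with $\ln|\cF|\le32\Delta^2(Ln/t)^2$ such that, for every nonempty $U\subseteq B$ with $|U|\le n$, some $F\in\cF$ satisfies $c_t(U)\subseteq F\subseteq c(U)$.
\end{lem}

\begin{proof}
If $t>\Delta n$, then $c_t(U)$ is always empty and we take $\cF=\{\emptyset\}$. We may therefore assume that $\eta:=t/(2\Delta n)\le1/2$.

For $\gamma\in c(B)$, let $M_\gamma$ be $1/\Delta$ times the adjacency matrix of the graph on $B$ formed by the edges of color $\gamma$. This matrix is symmetric and has operator norm at most $1$. Given $U$, let $u=1_U/\sqrt{|U|}$. Then
\[
u^TM_\gamma u=\frac{2e_\gamma(U)}{\Delta|U|},
\]
which is $0$ for $\gamma\notin c(U)$ and at least $4\eta$ for $\gamma\in c_t(U)$.

For a real symmetric matrix $H$ indexed by $B$, set
\[
\sigma_H=\frac{e^H}{\tr e^H},\qquad\Phi(H)=\ln\tr e^H-u^THu.
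\]
Since $\ln\tr e^H$ is at least the largest eigenvalue of $H$ and $u$ is a unit vector, $\Phi(H)\ge0$. Moreover, $\Phi(0)=\ln|B|\le L$.

Starting from $H=0$, we repeat the following step for as long as possible. If some matrix $X$ of the form $\pm M_\gamma$ satisfies $u^TXu-\tr(\sigma_HX)>\eta$, then we replace $H$ by $H'=H+\eta X/2$. Because $e^z\le1+z+z^2$ for $|z|\le1$, the matrix $(1+\eta^2/4)I+\eta X/2-e^{\eta X/2}$ is positive semidefinite. The Golden--Thompson inequality therefore gives
\[
\frac{\tr e^{H'}}{\tr e^H}\le\tr\big(\sigma_He^{\eta X/2}\big)\le1+\frac\eta2\tr(\sigma_HX)+\frac{\eta^2}4.
\]
Taking logarithms, we find that
\[
\Phi(H')-\Phi(H)\le\frac\eta2\big(\tr(\sigma_HX)-u^TXu\big)+\frac{\eta^2}4\le-\frac{\eta^2}4.
\]
Hence, the process stops after at most $4L/\eta^2$ steps.

The final matrix $H$ satisfies $|u^TM_\gamma u-\tr(\sigma_HM_\gamma)|\le\eta$ for all $\gamma\in c(B)$, so the set
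\[
F=\{\gamma\in c(B):\tr(\sigma_HM_\gamma)>\eta\}
\]
lies between $c_t(U)$ and $c(U)$. This set is determined by $H$. At each step, we either stop or choose a color and a sign, giving at most $2\binom{|B|}2+1\le e^{2L}$ options. Thus, at most $\exp(8L^2/\eta^2)$ sets $F$ can arise, which is the stated bound.
\end{proof}

For smaller $t$, it is cheaper to list a random sample of the vertices. This argument is due to Alon and Pham~\cite{AP}. We save a logarithmic factor by allowing a few popular colors to be missed.

\begin{lem}\label{lem:sample}
With $L,n,t$ and $B$ as in Lemma~\ref{lem:matrix}, there is a family $\cF$ of sets of colors with $\ln|\cF|\le6\sqrt{2\Delta\ln(3/\eps)}\cdot Ln/\sqrt t$ such that, for every $U\subseteq B$ with $|U|\le n$, some $F\in\cF$ satisfies $F\subseteq c(U)$ and $|F|\ge(1-\eps)|c_t(U)|$.
\end{lem}

\begin{proof}
Let $\theta=\min(1,\sqrt{2\Delta\ln(3/\eps)/t})$ and let $\cF$ consist of the sets $c(U_0)$ with $U_0\subseteq B$ and $|U_0|\le3\theta n$. Then $|\cF|\le(|B|+1)^{3\theta n}\le e^{6L\theta n}$.

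Given $U$, form $U_0$ by keeping each vertex of $U$ independently with probability $\theta$. Each color in $c_t(U)$ contains a matching in $U$ with at least $t/(2\Delta)$ edges, so it is missing from $c(U_0)$ with probability at most $(1-\theta^2)^{t/(2\Delta)}\le\eps/3$. By two applications of Markov's inequality, with probability at least $1/3$ we have $|U_0|\le3\theta n$ and at most $\eps|c_t(U)|$ of these colors are missing. For such a $U_0$, take $F=c(U_0)$.
\end{proof}

\subsection{Passing to a core}

To use these lemmas, we must choose the threshold $t$. Dyadic pigeonholing would lose a factor that we cannot afford, so we use a deletion process in which the threshold depends on the number of colors remaining.

Given an integer $n\ge1/\eps$, call a vertex set $U$ an \emph{$r$-core} if $(1-\eps)n\le|U|\le n$ and there is a set $R\subseteq c(U)$ of $r$ colors such that each vertex of $U$ meets at most $\eps n$ edges inside $U$ whose color is not in $R$. Each vertex of $U$ then meets at least $|U|-1-\eps n\ge(1-3\eps)n$ edges inside $U$ with color in $R$. In particular, an $r$-core can only exist if
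\begin{equation}\label{eq:r}
(1-3\eps)n/\Delta\le r\le n^2.
\end{equation}

\begin{lem}\label{lem:core}
Let $n\ge1/\eps$ and let $\tau(1),\tau(2),\dots$ be positive numbers with sum at most $\eps^2n^2$. Then every set $A$ of $n$ vertices contains, for some $r$, an $r$-core $U$ with $|c_{\tau(r)}(U)|\ge r$.
\end{lem}

\begin{proof}
Start with $U=A$ and $R=c(A)$. Call an edge \emph{bad} if it lies inside $U$ and its color is not in $R$. Apply the following two operations, in any order, until neither is possible:
\begin{itemize}
\item remove from $R$ a color $\gamma$ with $e_\gamma(U)<\tau(|R|)$;
\item remove from $U$ a vertex which meets more than $\eps n$ bad edges.
\end{itemize}
Initially, no edge is bad. Only the first operation creates bad edges, and it is applied at most once for each value of $|R|$, so at most $\sum_r\tau(r)\le\eps^2n^2$ bad edges are ever created. The second operation destroys more than $\eps n$ bad edges, so it is applied at most $\eps n$ times. The final set $U$ is therefore an $r$-core with $r=|R|$, and $R\subseteq c_{\tau(r)}(U)$.
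\end{proof}

We now choose $\tau$ so as to balance Lemmas~\ref{lem:matrix} and~\ref{lem:sample}. This is where the exponent $3/2$ appears.

\begin{lem}\label{lem:local}
There is a constant $C_1$ such that the following holds for $0<q<1$, $L\ge1$ and every integer $n\ge C_1q^{-3/2}L^2$. One can assign to each set $A$ of $n$ vertices an integer $r(A)$ and an $r(A)$-core $U(A)\subseteq A$ with the following property. For every positive integer $r$ and every vertex set $B$ with $|B|\le e^L$, there is a family $\cF(B,r)$ of at most $e^{\eps qr}$ sets, each of at least $(1-\eps)r$ colors, such that $c(A)$ contains a member of $\cF(B,r)$ whenever $r(A)=r$ and $U(A)\subseteq B$.
\end{lem}

\begin{proof}
Let $C_0=\max(32\Delta^2,6\sqrt{2\Delta\ln(3/\eps)})$ and $C_1=(3C_0/\eps^3)^{3/2}$. Set $\beta=\eps q/C_0$ and $y=Ln$ and define
\[
\tau(r)=\min\left(\frac y{\sqrt{\beta r}},\frac{y^2}{(\beta r)^2}\right).
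\]
Since $\tau$ is decreasing,
\[
\sum_{r\ge1}\tau(r)\le\frac1\beta\left(\int_0^{y^{2/3}}\frac y{\sqrt z}\,dz+\int_{y^{2/3}}^\infty\frac{y^2}{z^2}\,dz\right)=\frac{3(Ln)^{4/3}}\beta\le\eps^2n^2,
\]
where the last inequality is equivalent to $n\ge C_1q^{-3/2}L^2$. We may thus take $r(A)$ and $U(A)$ from Lemma~\ref{lem:core}.

Now fix $B$ and $r$ and put $t=\tau(r)$. If $t=y/\sqrt{\beta r}$, take the family from Lemma~\ref{lem:matrix}, which has at most $\exp(C_0y^2/t^2)$ members. Otherwise, take the family from Lemma~\ref{lem:sample}, which has at most $\exp(C_0y/\sqrt t)$ members. In either case, the bound equals $e^{C_0\beta r}=e^{\eps qr}$. If $r(A)=r$ and $U(A)\subseteq B$, then $|c_t(U(A))|\ge r$, so some member of the family has at least $(1-\eps)r$ colors and is contained in $c(U(A))\subseteq c(A)$. We obtain $\cF(B,r)$ by discarding the members with fewer than $(1-\eps)r$ colors.
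\end{proof}

Taking $B$ to be the whole vertex set now gives Theorem~\ref{thm:tail}. Here and later, we use that $e^q\le1/p$ and that $n\ge q^{-3/2}$ implies $qn\ge n^{1/3}$. Together, these show that
\begin{equation}\label{eq:absorb}
n^2\le e^{\eps qn/\Delta}\le p^{-\eps n/\Delta}
\end{equation}
whenever $n\ge q^{-3/2}$ and $n$ is sufficiently large in terms of $\Delta$ and $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
It suffices to prove the theorem with $6\eps$ in place of $\eps$ for each $\eps\le1/100$. Apply Lemma~\ref{lem:local} with $L=\log N$ and $B=V(K_N)$. If $G_c(p)$ has a clique of order $n$, then, for some $r$ satisfying (\ref{eq:r}), all the colors in some member of $\cF(B,r)$ were kept. For $C$ sufficiently large, (\ref{eq:absorb}) shows that this has probability at most
\[
\sum_re^{\eps qr}p^{(1-\eps)r}\le\sum_rp^{(1-2\eps)r}\le n^2p^{(1-5\eps)n/\Delta}\le p^{(1-6\eps)n/\Delta}.\qedhere
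\]
\end{proof}

Theorem~\ref{thm:sparse} follows, since $p^n\le e^{-qn}$ and $qn\ge C\log^2N$.

\section{Small containers and the sharp bound}\label{sec:containers}

In this section, we show that each core lies in one of a small number of containers whose order does not depend on $N$. Lemma~\ref{lem:local} can then be applied inside each container.

\subsection{Growing a shallow component}

The greedy procedure of~\cite[Section 2]{CFPY} grows a connected component from a root by repeatedly adding the color that reaches the most new vertices. It uses $O((r/n)\log n)$ colors, but the paths from the root may be equally long, and the corresponding ball in $K_N$ is then too large for our purposes. We keep the paths short by discounting each vertex exponentially in its distance from the root. Once a positive proportion of the core has been reached, we finish with a version of Ruzsa's covering argument~\cite{R}, similar to those in~\cite[Section 3]{CFPY}.

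\begin{lem}\label{lem:container}
There is a constant $C_2$ such that the following holds for all $n\ge C_2$ and all $r$ satisfying {\rm(\ref{eq:r})}. Let $L=C_2\log^2n$ and $K=\Delta r/n$. There is a family $\cB_r$ of at most $(Ne^L)^{(1+10\eps)K\log n}$ vertex sets, each of order at most $e^L$, such that every $r$-core is contained in a member of $\cB_r$.
\end{lem}

\begin{proof}
Let $U$ be an $r$-core, let $R$ be the associated set of colors and fix a root $v\in U$. For $T\subseteq R$ and $u\in U$, let $d_T(u)$ be the distance from $v$ to $u$ in the graph on $U$ formed by the edges with colors in $T$. Define
\[
w_T(u)=(1-\eps)^{d_T(u)},\qquad W(T)=\sum_{u\in U}w_T(u),
\]
where $w_T(u)=0$ if $d_T(u)=\infty$. Note that $1\le W(T)\le n$. Call $u$ \emph{heavy} if $w_T(u)\ge\eps/n$ and \emph{light} otherwise.

Let $h=\eps^{-1}\ln(n/\eps)$ and let $D(T)$ be the set of vertices of $K_N$ that can be reached from $v$ by a path of length at most $h$ with all its colors in $T$. Then $D(T)$ contains every heavy vertex, depends only on $v$ and $T$ and has order at most
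\[
(\Delta|T|+1)^h\le M:=(\Delta n^2)^h=\exp(O(\log^2n)).
\]

We start with $T=\emptyset$ and add colors one at a time until at least $2\eps n$ vertices are heavy. Suppose that this has not yet happened. Let $R'$ be the set of colors in $R$ which appear on an edge meeting a heavy vertex. If $u,x\in U$ and the edge $ux$ has color $\gamma\in R$, then $w_{T\cup\{\gamma\}}(x)\ge\max(w_T(x),(1-\eps)w_T(u))$. As $x$ meets at most $\Delta$ edges of color $\gamma$,
\[
w_{T\cup\{\gamma\}}(x)-w_T(x)\ge\frac1\Delta\sum_{u\in U:\,c(ux)=\gamma}\big((1-\eps)w_T(u)-w_T(x)\big)_+,
\]
where $z_+=\max(z,0)$. Sum this over $x\in U$ and $\gamma\in R'$ and retain only the terms with $u$ heavy and $x$ light. Each heavy vertex is joined to at least $(1-5\eps)n$ light vertices by edges with colors in $R'$, so
\begin{align*}
\sum_{\gamma\in R'}\big(W(T\cup\{\gamma\})-W(T)\big)
&\ge\frac{(1-5\eps)n}\Delta\sum_{u\in U}\Big((1-\eps)w_T(u)-\frac\eps n\Big)_+\\
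&\ge\frac{(1-5\eps)n}\Delta\big((1-\eps)W(T)-\eps\big)\ge\frac{(1-7\eps)n}\Delta W(T).
\end{align*}
In the first line, we used that light vertices contribute nothing to the sum over $u$.

Since $|R'|\le r$, some $\gamma\in R'$ multiplies $W$ by at least $1+z$, where $z=(1-7\eps)/K$. We add this color to $T$. By (\ref{eq:r}), $z\le1$, so $1+z\ge2^z$. As $W$ never exceeds $n$, the process ends after at most
\[
\frac{\log n}z\le(1+8\eps)K\log n
\]
steps.

Now let $T$ be the final set of colors and $V$ the final set of heavy vertices, so that $|V|\ge2\eps n$. For $x\in U\setminus V$, let $R(x)$ be the set of colors in $R$ on the edges from $x$ to $V$. At least $\eps n$ of these edges have their color in $R$, so $|R(x)|\ge\eps n/\Delta$. Choose a maximal set $Y\subseteq U\setminus V$ for which the sets $R(y)$ with $y\in Y$ are pairwise disjoint. Then $|Y|\le K/\eps$.

Put $D'=D(T)\cup Y$ and let $B$ consist of $D'$ and all vertices of $K_N$ joined to $D'$ by an edge with color in $c(D')$. By maximality, for each $x\in U\setminus(V\cup Y)$, the set $R(x)$ meets $R(y)$ for some $y\in Y$. Since $R(y)\subseteq c(D')$ and $V\subseteq D'$, this gives $x\in B$. Hence, $U\subseteq B$. Moreover, for $C_2$ sufficiently large,
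\[
|B|\le|D'|\left(1+\Delta\binom{|D'|}2\right)\le\Delta(M+n)^3\le e^L.
\]

It remains to count the sets $B$ that can arise. Each is determined by $v$, the sequence of colors added to $T$ and the set $Y$. Each added color appears on an edge meeting the current set $D(T)$, which is determined by the earlier choices. Including the option of stopping, there are thus at most $M(N-1)+1\le MN$ options at each step. The number of containers is therefore at most
\[
N\cdot(MN)^{(1+8\eps)K\log n}\cdot(N+1)^{K/\eps}\le(Ne^L)^{(1+10\eps)K\log n},
\]
since $1+K/\eps\le2\eps K\log n$ for $n$ sufficiently large.
\end{proof}

\subsection{Proofs of the main bounds}

We first combine the containers with the covers from Section~\ref{sec:cover}.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
It suffices to prove the theorem with $10\eps$ in place of $\eps$ for each $\eps\le1/100$. Let $L=C_2\log^2n$ and $n_0=Cq^{-3/2}\log^4(2/q)$. We have $\log n_0\le(\log C+6)\log(2/q)$, and $z/\log^4z$ is increasing for large $z$. Therefore, for $C$ sufficiently large,
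\[
\frac n{\log^4n}\ge\frac{n_0}{\log^4n_0}\ge\frac C{(\log C+6)^4}\,q^{-3/2}\ge C_1C_2^2q^{-3/2}.
\]
That is, $n\ge C_1q^{-3/2}L^2$, so both Lemma~\ref{lem:local} and Lemma~\ref{lem:container} apply.

For $r$ satisfying (\ref{eq:r}), let $\cF_r=\bigcup_{B\in\cB_r}\cF(B,r)$, and let $\cF_r$ be empty otherwise. For each set $A$ of $n$ vertices, the core $U(A)$ lies in some $B\in\cB_{r(A)}$, so $c(A)$ contains a member of $\cF_{r(A)}$. Finally, since $qn\ge n^{1/3}$ and $n\ge C$ is large, we have $(1+10\eps)\Delta L\log n\le\eps qn$. Hence,
\[
|\cF_r|\le(Ne^L)^{(1+10\eps)\Delta(r/n)\log n}e^{\eps qr}\le N^{(1+10\eps)\Delta(r/n)\log n}e^{2\eps qr}.\qedhere
\]
\end{proof}

A union bound now gives Theorem~\ref{thm:ent} and, with it, Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Choose $0<\eps\le1/100$ with $(1+7\eps)\Delta/(1-\eps)\le\Delta+\delta$. Let $C$ be sufficiently large and let $n$ be the least integer exceeding $(\Delta+\delta)m\log m+Cq^{-3/2}\log^4(2/q)$. Since $m\log m\ge-1$, we have $n\ge(C/2)q^{-3/2}\log^4(2/q)$, so Theorem~\ref{thm:cover} and (\ref{eq:absorb}) both apply. We also have
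\begin{equation}\label{eq:n}
n\ge(1+7\eps)\Delta m\log n.
\end{equation}
Indeed, if $m\le n^{1-\eps}$, this holds because $n$ is large. Otherwise, $\log n\le(\log m)/(1-\eps)$ and it follows from the choice of $\eps$.

Using $N=p^{-m}$, (\ref{eq:n}) and $(1+\eps)/(1+7\eps)\le1-5\eps$, the families from Theorem~\ref{thm:cover} satisfy
\[
|\cF_r|\le p^{-(1-5\eps)r}e^{\eps qr}\le p^{-(1-4\eps)r}.
\]
Summing over $(1-\eps)n/\Delta\le r\le n^2$, the probability that $G_c(p)$ has a clique of order $n$ is at most
\[
\sum_r|\cF_r|\,p^{(1-\eps)r}\le\sum_rp^{3\eps r}\le n^2p^{2\eps n/\Delta}\le p^{\eps n/\Delta}\le N^{-\eps\log n}\le\frac1N,
\]
where we used (\ref{eq:absorb}) and then (\ref{eq:n}).
\end{proof}

\section{Cliques and small subgroups}\label{sec:subgroups}

\subsection{Groups with few small subgroups}

The proof of Theorem~\ref{thm:subgroups} combines Theorem~\ref{thm:tail} with two known results. The first is the counting theorem of Conlon, Fox, Pham and Yepremyan.

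\begin{thm}[{\cite[Theorem 1.2]{CFPY}}]\label{thm:count}
For some absolute constant $C$, every group of order $N$ has at most $N^{C(K+\ln n)}(CK)^n$ subsets $A$ with $|A|=n$ and $|AA^{-1}|\le Kn$.
\end{thm}

The second is the structure theorem of Breuillard, Green and Tao~\cite{BGT}. By a \emph{coset progression of rank $k$} with subgroup $H$, we mean a set $P_0H$, where $P_0$ consists of all products of $u_1^{\pm1},\dots,u_k^{\pm1}$ in which $u_i^{\pm1}$ is used at most $N_i$ times, for some elements $u_i$ and numbers $N_i\ge0$. The coset nilprogressions of~\cite{BGT} have this form, and we will not need their nilpotency.

\begin{lem}\label{lem:BGT}
For every $K$, there is an integer $D$ such that every nonempty subset $A$ of a finite group with $|AA^{-1}|\le K|A|$ is contained in a set $XPP^{-1}$, where $|X|\le D$ and $P$ is a coset progression of rank at most $D$ with $|PP^{-1}|\le D|A|$.
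\end{lem}

\begin{proof}
Recall that a \emph{$K'$-approximate group} is a symmetric set $Z$ containing the identity such that $Z^2$ is covered by $K'$ left translates of $Z$. By a theorem of Tao~\cite[Theorem 4.6]{T}, $A$ is covered by $O_K(1)$ left translates of an $O_K(1)$-approximate group $Z$ with $|Z|=O_K(|A|)$. By~\cite[Theorem 2.10]{BGT}, $Z^4$ contains a coset nilprogression $P$ of rank $O_K(1)$ with $|P|=\Omega_K(|Z|)$. Take a maximal set $X'\subseteq Z$ for which the translates $xP$ with $x\in X'$ are disjoint. Then $Z\subseteq X'PP^{-1}$ and $|X'|\le|Z^5|/|P|=O_K(1)$. Since $|PP^{-1}|\le|Z^8|=O_K(|A|)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
Fix $0<\eps<1/10$, suppose that $N$ is large and let
\[
n=\big\lceil(2+8\eps)\log_{1/p}s(G)+\eps m\log m\big\rceil.
\]
By (\ref{eq:s}) with $\ell=2$, we have $\log_{1/p}s(G)\le(1+o(1))m\log m$. It therefore suffices to show that, with high probability, there is no clique of order $n$. Note also that $n=O(m\log m)$, that $m=o(n)$ and that $m\ln n\le m\log m\le n/\eps$.

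For an integer $K$, a set $A$ of order $n$ with $(K-1)n<|AA^{-1}|\le Kn$ is a clique with probability at most $p^{(K-1)n/2}$. By Theorem~\ref{thm:count}, the expected number of such cliques is at most
\[
p^{-CmK-Cn/\eps}(CK)^np^{(K-1)n/2}\le p^{Kn/4},
\]
provided that $K$ exceeds some integer $K_0=K_0(p,\eps)$. Summing over $K>K_0$, we see that, with high probability, no clique $A$ of order $n$ has $|AA^{-1}|>K_0n$.

Every other set of order $n$ lies in a set $B=XPP^{-1}$ as in Lemma~\ref{lem:BGT}, with $D=D(K_0)$ and $|B|\le D^2n$. The subgroup $H$ of $P$ has order at most $Dn\le\log N(\log\log N)^2$, so there are at most $s(G)$ choices for it. The numbers $N_i$ may be taken to be integers between $0$ and $N$, since a word with two equal partial products can be shortened. Thus, there are at most $s(G)(N+1)^{3D}$ choices for $B$.

As $p$ is fixed and $\log^2|B|=o(n)$, we may apply Theorem~\ref{thm:tail} with $\Delta=2$ to the coloring induced on $B$. It shows that $B$ contains a clique of order $n$ with probability at most
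\[
p^{(1-\eps)n/2}\le s(G)^{-1}N^{-(\eps/3)\log m}.
\]
Since $m\to\infty$, the sum of these probabilities over all $B$ is $o(1)$.
\end{proof}

\subsection{Groups attaining the bounds}

We begin with a second moment calculation of the kind used by Green~\cite{G} and Mrazovi\'c~\cite{Mr} over $\F_2^k$. By a \emph{line}, we mean a one-dimensional subspace.

\begin{lem}\label{lem:subspace}
Fix a prime $\ell$ and $0<\delta<1$. Declare each line in $\F_\ell^k$ to be good independently with probability $\rho$. If $1\le d\le\delta k/4$ and $\rho^{(\ell^d-1)/(\ell-1)}\ge\ell^{-(1-\delta)kd}$, then, with high probability as $k\to\infty$, there is a subspace of dimension $d$ all of whose lines are good.
\end{lem}

\begin{proof}
Let $Z$ be the number of such subspaces and let $V$ and $V'$ be independent uniformly random subspaces of dimension $d$. Then
\[
\Pr[Z=0]\le\frac{\operatorname{Var}Z}{(\mathbb EZ)^2}\le\sum_{i=1}^d\Pr[\dim(V\cap V')=i]\,\rho^{-(\ell^i-1)/(\ell-1)}.
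\]
The space $V$ has at most $\ell^{di}$ subspaces of dimension $i$, and each lies in $V'$ with probability at most $\ell^{(d-k)i}$. Since $(\ell^i-1)/i$ is increasing in $i$, we also have $\rho^{-(\ell^i-1)/(\ell-1)}\le\ell^{(1-\delta)ki}$. The sum is therefore at most $\sum_{i\ge1}\ell^{-\delta ki/2}=o(1)$.
\end{proof}

The small factor $\F_{\ell'}^j$ in Theorem~\ref{thm:lower} has two purposes. It ensures that few elements of our clique are involutions, and it provides subgroups of almost any prescribed order.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=j^2$, so that $N=\ell^{(1+o(1))k}$. The bounds on $p$ give $m\to\infty$ and $m\le\log^4N$. Fix $0<\eps<1/10$ and put $x=2(1-3\eps)m\log_\ell m$. Since $\log_\ell\ell'$ is irrational, its positive multiples are dense modulo $1$. Hence, for $N$ large, there are positive integers $a$ and $d$, with $a$ bounded in terms of $\eps$, $\ell$ and $\ell'$, such that
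\[
(\ell')^a\ge1/\eps\qquad\text{and}\qquad(1-\eps)x\le(\ell')^a\ell^d\le x.
\]
In particular, $d=(1+o(1))\log_\ell m=o(k)$.

First expose the generating set $S$ on $\F_{\ell'}^j\times\{0\}$ and call a line in this space good if all its nonzero elements lie in $S$. Since $p^{((\ell')^a-1)/2}\ge(\log N)^{-O(1)}$ and $j=\Theta(\sqrt{\log N})$, Lemma~\ref{lem:subspace} applies with dimension $a$ and $\delta=1/2$. With high probability, it gives a subspace $Q$ of order $(\ell')^a$ with $(Q\setminus\{0\})\times\{0\}\subseteq S$. Fix such a $Q$.

Now call a line $\Lambda$ in $\F_\ell^k$ good if $Q\times(\Lambda\setminus\{0\})\subseteq S$. These sets are symmetric, pairwise disjoint and not yet exposed. Each has $(\ell-1)|Q|$ elements, at most one of which is an involution. The lines are therefore good independently, with a common probability $\rho\ge p^{(1+\eps)(\ell-1)|Q|/2}$. For $N$ large,
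\[
\rho^{(\ell^d-1)/(\ell-1)}\ge p^{(1+\eps)x/2}\ge N^{-(1-2\eps)\log_\ell m}\ge\ell^{-(1-\eps)kd}.
\]
By Lemma~\ref{lem:subspace}, with high probability there is a subspace $V$ of dimension $d$ all of whose lines are good. Every nonzero element of the subgroup $Q\times V$ then lies in $S$, so this subgroup is a clique of order at least $(1-\eps)x$. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}

\noindent{\bf Sparser graphs.} The exponent $3/2$ comes from balancing Lemmas~\ref{lem:matrix} and~\ref{lem:sample}, while the containers of Lemma~\ref{lem:container} do not depend on $q$. The critical case is a set of $n$ vertices spanning about $n^{4/3}$ colors, each appearing about $n^{2/3}$ times. A polynomially more efficient cover for such sets is the natural next step towards Alon's conjecture.

\vspace{3mm}

\noindent{\bf Cyclic groups.} For Cayley sum graphs on $\mathbb Z_N$ with $N$ prime, Nenadov~\cite{N}, building on~\cite{CDM}, showed that the independence number at density $q$ is $(2+o(1))m$ when $q\ge(\log N)^{-1/3+o(1)}$. In that range, his bound is smaller than our general one by a factor of order $\log m$. To extend it to $q\ge(\log N)^{-2+o(1)}$ by our method, one would need a version of Lemma~\ref{lem:container} for this coloring in which the exponent of $N$ is $(2+o(1))r/n$.

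\vspace{3mm}

\noindent{\bf The clique number of a given group.} The error term in Theorem~\ref{thm:subgroups} is ineffective, because it relies on~\cite{BGT}. It would be interesting to know whether $\omega(G_{1/2})=\Theta(\log N+\log s(G))$ with high probability for every finite group $G$.

\end{document}
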